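# Directed Subset Feedback Vertex Set without Shadow Removal

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Subset Directed Feedback Vertex Set problem, we are given a directed graph, a set $S$ of vertices or edges, and an integer $k$, and we have to hit all cycles through $S$ with at most $k$ vertices. Chitnis, Cygan, Hajiaghayi, and Marx (ICALP '12, TALG '15) solved it in time $2^{O(k^3)}n^{O(1)}$ by random sampling of important separators. Chu et al. (2026) refined the sampling and obtained $2^{O(k^2\log k)}n^{O(1)}$.

We give a short proof of the latter bound, and hence of the former, that assumes nothing beyond Menger's theorem and the computation of maximum flows. The algorithm is deterministic: it lists a bounded number of vertices, one of which belongs to a solution, and branches on them. In a separate section, we refine the branching to run in time $2^{O(k\log k)}n^{O(1)}$.

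## 1 Introduction

Feedback Vertex Set asks whether all cycles of a graph can be destroyed by deleting at most $k$ vertices. Its directed version (DFVS) was shown to be fixed-parameter tractable (FPT) by Chen et al. [3], in time $O^*(4^kk!)$, where $O^*$ suppresses polynomial factors. Xiong and Xiao [17] simplified this algorithm, and Lokshtanov, Ramanujan, and Saurabh [13] recently lowered the parameter dependence to $2^{O(k(1+\log^*k))}$.

In the subset version, only the cycles through a given set $S$ have to be destroyed. For undirected graphs, FPT algorithms are due to Cygan et al. [7] and Kakimura et al. [9]. The directed problem, Subset-DFVS, was settled by Chitnis, Cygan, Hajiaghayi, and Marx [4] with running time $O^*(2^{O(k^3)})$. Their proof builds on the shadow removal technique of [15, 5]. It samples important separators in two rounds, derandomizes with splitters, takes a torso of the graph, and then bounds the number of "critical" vertices.

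Chu et al. [6] replaced the sampling step and kept the rest of this framework. Their bound, $O^*(2^{O(k^2\log k)})$, is the best that we are aware of. A different proof of fixed-parameter tractability, which also handles weights, was given by Kim et al. [10] and rests on directed flow-augmentation. We prove the theorem of [4] with none of these tools.

**Theorem 1.1 (main result).** *Subset-DFVS can be solved deterministically in time $O^*(2^{O(k^2\log k)})$, and in particular in time $O^*(2^{O(k^3)})$.*

**Our techniques.** Iterative compression provides a set $T$ of at most $k+1$ vertices that hits all cycles through $S$. Call a vertex *useful* if it belongs to some solution. It suffices to compute a set of bounded size that contains a useful vertex.

We use one statement twice. If $A$ hits all cycles through $S$ and a vertex $v$ reaches $A$, then we can compute a short list of vertices such that either some listed vertex is useful, or $v$ still reaches a *listed* vertex of $A$ after any solution is deleted. We apply this first from $T$ to $S$, and then from the listed part of $S$ back to $T$. If nothing listed were useful, then after deleting a solution we could go back and forth between $T$ and $S$ forever, and this would close a walk through $S$.

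The difficulty in [4] is that a vertex of $T$ may reach a part of $S$ that the solution cuts off from $T$. There, sampling is used to cover all vertices that are cut off. Our observation is that it is enough to know one of them, and that this one can be taken from a short list.

Several ingredients are borrowed.

- The edge formulation and the compression setting are those of [4].
- Pushing a solution to a separator, and measuring progress by a growing flow, come from the work on important separators [14, 2, 3]. The hitting lemma of Korhonen and Lokshtanov [11] is a related use of these ideas.
- Our list is a variant of the fault-tolerant reachability theorem of Baswana, Choudhary, and Roditty [1]; see also [12]. They use farthest minimum cuts to show that $2^k$ incoming edges per vertex preserve reachability from a source under $k$ failures. We prove the variant that we need from scratch.

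To our knowledge, what is new is that two applications of such a statement replace shadow removal. With additional bookkeeping, the same idea also gives a faster algorithm.

**Theorem 1.2.** *Subset-DFVS can be solved deterministically in time $O^*(2^{O(k\log k)})$.*

Section 2 collects standard facts. Section 3 constructs the list, Section 4 applies it twice, and Section 5 completes the proof of Theorem 1.1. Section 6 proves Theorem 1.2 and is not needed for the main result. Section 7 concludes.

## 2 Preliminaries

All graphs are directed. A set $B$ *reaches* a set $A$ if there is a path, possibly of length zero, from a vertex of $B$ to a vertex of $A$. We write $N^+(R)$ for the set of vertices outside $R$ that have an in-neighbor in $R$.

We work with $S\subseteq E(G)$. This covers the vertex version, because a cycle passes through a vertex exactly when it uses an edge leaving that vertex. An *$S$-walk* is a walk that uses an edge of $S$, and an *$S$-closed-walk* is a closed $S$-walk. A graph has a cycle through an edge of $S$ if and only if it has an $S$-closed-walk.

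**Definition 2.1 (transversal, solution, useful vertex).** A *transversal* is a set of vertices that meets every $S$-closed-walk. A *solution* is a transversal of size at most $k$. A vertex is *useful* if some solution contains it.

Thus Subset-DFVS asks whether $(G,S,k)$ has a solution. Observe that the set $S^-$ of tails of the edges of $S$ is a transversal. When vertices are deleted, $S$ and all vertex sets are restricted to the remaining graph.

To *clean* the graph is to delete every vertex that lies on no $S$-closed-walk. These are the vertices whose strongly connected component contains no edge of $S$, so cleaning takes polynomial time. It does not change the set of $S$-closed-walks. In a clean graph, every vertex reaches every transversal.

### 2.1 Iterative Compression

Following Reed, Smith, and Vetta [16], we pass to the following problem.

> **Subset-DFVS Compression**
>
> *Input:* A graph $G$, a set $S\subseteq E(G)$, an integer $k\ge0$, and a transversal $T$.
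>
> *Task:* Find a solution, or report that there is none.

**Lemma 2.2 (iterative compression).** *Subset-DFVS on $n$ vertices can be solved by at most $n$ calls to Subset-DFVS Compression with $|T|\le k+1$.*

*Proof.* Start from the empty graph and insert the vertices of $G$ one at a time. A solution for the previous induced subgraph, together with the new vertex, is a transversal of the current one, and we use it as $T$. If some induced subgraph has no solution, then neither has $G$. ∎

### 2.2 Minimum Separators

Let $A$ and $B$ be disjoint vertex sets. A *$B$–$A$ separator* is a set $C\subseteq V(G)\setminus B$ that meets every path from $B$ to $A$. It may contain vertices of $A$. With $A$ fixed, let $\lambda(B)$ be the minimum size of such a separator.

By Menger's theorem, $\lambda(B)$ is also the maximum number of paths from $B$ to $A$ that are pairwise disjoint outside $B$. Such paths can be found in polynomial time by a maximum flow computation. The next fact is classical [8]; we include its proof.

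**Lemma 2.3 (farthest minimum separator).** *In polynomial time, we can find a minimum $B$–$A$ separator $C$ such that $\lambda(B\cup\{c\})>\lambda(B)$ for every $c\in C\setminus A$.*

*Proof.* The number $\lambda(B)$ is the minimum of $|N^+(R)|$ over all $R$ with $B\subseteq R\subseteq V(G)\setminus A$. Call $R$ *tight* if it attains this minimum. The function $|N^+(R)|=|R\cup N^+(R)|-|R|$ is submodular, so tight sets $R_1,R_2$ satisfy
$$|N^+(R_1\cup R_2)|\le 2\lambda(B)-|N^+(R_1\cap R_2)|\le\lambda(B).$$
Hence the union $R^*$ of all tight sets is tight. A vertex $v\notin A$ has $\lambda(B\cup\{v\})=\lambda(B)$ if $v\in R^*$, and $\lambda(B\cup\{v\})>\lambda(B)$ otherwise. This allows us to compute $R^*$, and $C=N^+(R^*)$ is as required. ∎

## 3 Reaching a Transversal: A Short List of Targets

Fix an instance $(G,S,k)$ and put $M=(k+2)^{k+2}$. This section proves the following.

**Theorem 3.1 (short list).** *Let $A$ be a transversal and let $v$ be a vertex that reaches $A$. In time $O^*(M)$, we can compute a set $L(v,A)$ of at most $M$ vertices with the following property. If $L(v,A)$ contains no useful vertex, then for every solution $X$, the vertex $v$ reaches $A\cap L(v,A)$ in $G\setminus X$.*

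We need one exchange argument: a solution that blocks the way to a minimum separator can be moved onto that separator.

**Lemma 3.2 (pushing).** *Let $X$ be a solution, $A$ a transversal, $B$ a set disjoint from $A\cup X$, and $C$ a minimum $B$–$A$ separator. If $B$ reaches no vertex of $C$ in $G\setminus X$, then some solution contains $C$.*

*Proof.* Let $R$ be the set of vertices reachable from $B$ in $G\setminus X$, and let $Y=N^+(R)\subseteq X$. Since $R$ avoids the separator $C$, it also avoids $A$. Therefore $Y$ is a $B$–$A$ separator, and $|Y|\ge|C|$. So the set $X'=(X\setminus Y)\cup C$ has size at most $k$.

Suppose that an $S$-closed-walk $Q$ avoids $X'$. As $X$ and $A$ are transversals, $Q$ contains some $y\in Y$ and some $a\in A$. Walk from $B$ through $R$ to $y$, and then along $Q$ to $a$. This walk from $B$ to $A$ avoids $C$, a contradiction. Hence $X'$ is a solution. ∎

*Proof of Theorem 3.1.* For a set $B$ that contains $v$, we define a set $L(B)\supseteq B$ recursively, and we output $L(v,A)=L(\{v\})$.

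If $B$ meets $A$, let $L(B)=B$. Otherwise $\lambda(B)\ge1$, since $v$ reaches $A$, and we choose a nonempty set $C$ as follows.

1. If $\lambda(B)\le k$, let $C$ be the separator given by Lemma 2.3.
2. If $\lambda(B)>k$, take $k+1$ paths from $B$ to $A$ that are disjoint outside $B$, and let $C\subseteq A$ be the set of their last vertices.

In both cases, let
$$L(B)=\bigcup_{c\in C}L(B\cup\{c\}).$$

*Size and running time.* In Case 1, adding $c$ either makes $B$ meet $A$ or increases $\lambda(B)$. In Case 2, it makes $B$ meet $A$. Thus the recursion has depth at most $k+1$. It has at most $(k+1)^{k+1}$ leaves, and each leaf contributes at most $k+2$ vertices. Each call does polynomial work.

*Correctness.* Suppose that $L(v,A)$ contains no useful vertex, and let $X$ be a solution. Then $X$ avoids $L(v,A)$, which contains the sets $B$ and $C$ of every call.

We claim that in every call with $B\cap A=\emptyset$, the set $B$ reaches some $c\in C$ in $G\setminus X$. In Case 1, this follows from Lemma 3.2, because $C$ is nonempty and has no useful vertex. In Case 2, the set $X$ has at most $k$ vertices and avoids $B$, so it misses one of the $k+1$ paths.

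Start from $B=\{v\}$ and always follow the branch of such a vertex $c$. Then every vertex of $B$ is reachable from $v$ in $G\setminus X$ throughout. At the leaf, $B\subseteq L(v,A)$ contains a vertex of $A$. ∎

## 4 Subset-DFVS Compression: Finding a Useful Vertex

We now apply Theorem 3.1 to the two transversals at hand, $S^-$ and $T$.

**Theorem 4.1 (finding a useful vertex).** *Let $(G,S,T,k)$ be an instance of Subset-DFVS Compression in which $G$ is clean and nonempty. In time $O^*(M^2)$, we can compute a set $F$ of at most $2|T|M^2$ vertices such that if the instance has a solution, then $F$ contains a useful vertex.*

*Proof.* As $G$ is clean and nonempty, $T$ is nonempty and every vertex reaches both $S^-$ and $T$. For each $u\in S^-$, fix an edge $(u,u^+)\in S$. Define
$$F_1=\bigcup_{t\in T}L(t,S^-),\qquad F_2=\bigcup_{u\in F_1\cap S^-}L(u^+,T),\qquad F=F_1\cup F_2.$$
The bounds on the size and the running time follow from Theorem 3.1.

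Suppose that $X$ is a solution and that $F$ contains no useful vertex. Let $t\in T$. By Theorem 3.1, the vertex $t$ reaches some $u\in F_1\cap S^-$ in $G\setminus X$. By Theorem 3.1 again, $u^+$ reaches $T$ in $G\setminus X$. Joining the two paths by the edge $(u,u^+)$, we see that in $G\setminus X$ there is an $S$-walk from every vertex of $T$ to some vertex of $T$.

Follow these walks one after another until one of their starting vertices repeats. This produces an $S$-closed-walk in $G\setminus X$, a contradiction. ∎

## 5 Subset-DFVS Compression: Summary of Algorithm

> **Algorithm 1: Compress$(G,S,T,k)$**
>
> *Step 1.* Clean $G$. If it becomes empty, return $\emptyset$. Otherwise, if $k=0$, return NO.
>
> *Step 2.* Compute the set $F$ of Theorem 4.1.
>
> *Step 3.* For each $v\in F$, call Compress$(G\setminus v,\,S,\,T\setminus\{v\},\,k-1)$. If some call returns a set $X$, return $X\cup\{v\}$. Otherwise return NO.

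*Proof of Theorem 1.1.* Every set returned by Algorithm 1 is a solution. Conversely, if a solution exists and Step 2 is reached, then $F$ contains a useful vertex $v$. The call for $v$ has a solution, so it succeeds by induction on $k$.

For $|T|\le k+1$, the search tree has depth at most $k$, and each node has at most $2(k+1)M^2=2^{O(k\log k)}$ children. The running time is therefore $O^*(2^{O(k^2\log k)})$. Lemma 2.2 completes the proof. ∎

## 6 Subset-DFVS Compression: Improving the Running Time

Algorithm 1 rebuilds its source sets after every deletion. To prove Theorem 1.2, we keep them, and we measure them by flows that a deletion can decrease only by a constant. We use a graph with two copies of each vertex; a different auxiliary graph of this kind is used in [4].

Let $H$ have vertices $v_0$ (in *layer 0*) and $v_1$ (in *layer 1*) for every $v\in V(G)$. Each edge $(u,v)$ of $G$ gives the edges $(u_0,v_0)$ and $(u_1,v_1)$. If $(u,v)\in S$, it also gives $(u_0,v_1)$. Write $\pi(v_i)=v$ and $\widehat X=\pi^{-1}(X)$.

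In this section, $A=\{t_1:t\in T\}$, and separators and $\lambda$ refer to $H$ and $A$. By going around a closed walk repeatedly, we obtain:

> $(*)$ If $v$ lies on an $S$-closed-walk $Q$, then both $v_0$ and $v_1$ reach $A$ using only copies of vertices of $Q$.

**Definition 6.1 (good state).** A *state* is an instance $(G,S,T,k)$ together with a set $B_0$ in layer 0 and a set $B_1$ in layer 1, both disjoint from $A$. A solution $X$ is *compatible* if $\widehat X$ meets every path from $B_0\cup B_1$ to $A$. The state is *good* if a compatible solution exists and no compatible solution meets $\pi(B_0\cup B_1)$.

The initial state has $B_0=B_1=\emptyset$, and it is good exactly when a solution exists. A good state satisfies $\lambda(B_0)\le2k$ and $\lambda(B_1)\le k$, so we discard every state that violates one of these bounds. The remaining states have measure
$$\mu=4k-\lambda(B_0)-\lambda(B_1)\ge0.$$

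**The branching.** If $G$ has no $S$-closed-walk, we return the vertices deleted by branching so far. Otherwise, we choose a set $D\subseteq V(H)$ as follows.

1. If $\lambda(B_0)=\lambda(B_1)=0$, reset $B_0=B_1=\emptyset$ and clean $G$. This preserves $\mu$ and keeps a good state good. Let $D=\{t_0:t\in T\}$.
2. If $\lambda(B_1)>0$, put $B=B_1$. Let $C$ be the separator of Lemma 2.3 for $B$, which lies in layer 1, and let $D=C$.
3. Otherwise, put $B=B_0$ and let $C$ be the separator of Lemma 2.3 for $B$. Take $\lambda(B)$ paths from $B$ to $A$ that are disjoint outside $B$. Let $D$ consist of $C$ and the first layer-1 vertex of each path.

For each $d\in D$, say in layer $j$, we create up to two children.

- *Deletion:* if $\pi(d)\notin\pi(B_0\cup B_1)$, delete $\pi(d)$ and decrease $k$ by one.
- *Addition:* if $d\notin A$, add $d$ to $B_j$.

**Lemma 6.2 (progress).** *Every child has smaller measure than its parent.*

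*Proof.* A deletion removes one vertex from each layer, and both lie outside $B_0\cup B_1$. By Menger's theorem, $\lambda(B_0)$ drops by at most 2 and $\lambda(B_1)$ by at most 1, while $4k$ drops by 4.

In an addition, either $B_j=B$ and $d\in C$, or $\lambda(B_j)=0$ and $d$ reaches $A$. (In Case 1, $d$ reaches $A$ by $(*)$.) Either way $\lambda(B_j)$ increases, by Lemma 2.3 for the first alternative. ∎

**Lemma 6.3 (correctness).** *A good state in which $G$ has an $S$-closed-walk has a good child.*

*Proof.* Suppose first that some compatible solution contains $\pi(d)$ for some $d\in D$. Then the deletion child for $d$ exists and has a compatible solution. This child is good, because adding $\pi(d)$ to any of its compatible solutions gives a compatible solution of the parent.

Assume now that no compatible solution meets $\pi(D)$, and fix a compatible solution $X$. It suffices to find $d\in D$ that does not reach $A$ in $H\setminus\widehat X$. Indeed, then $d\notin A$, and $X$ is compatible in the addition child for $d$. Every compatible solution of that child is compatible in the parent, so it avoids $\pi(B_0\cup B_1\cup\{d\})$.

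In Case 1, such a $d$ exists. Otherwise every vertex of $T$ would have an $S$-walk to $T$ in $G\setminus X$, which is impossible, as in the proof of Theorem 4.1.

In Cases 2 and 3, let $R$ be the set of vertices reachable from $B$ in $H\setminus\widehat X$. No vertex of $R$ reaches $A$ in that graph, so we are done if $D$ meets $R$. Suppose that it does not. Let $Y\subseteq\widehat X$ be the part of $N^+(R)$ that lies in the layer of $B$.

Consider $\lambda(B)$ paths from $B$ to $A$ that are disjoint outside $B$; in Case 3, take the paths that define $D$. The first vertex outside $R$ on each path belongs to $Y$. This is clear in Case 2. In Case 3, that vertex lies in $\widehat X$, so it strictly precedes the first layer-1 vertex of the path, which lies in $D$ and hence outside $R\cup\widehat X$. Therefore $|\pi(Y)|=|Y|\ge|C|$, and
$$X'=(X\setminus\pi(Y))\cup\pi(C)$$
has size at most $k$.

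Since $R$ avoids $C$, every walk from $Y$ to $A$ meets $C$. By $(*)$, every $S$-closed-walk that meets $\pi(Y)$ also meets $\pi(C)$. Hence $X'$ is a solution.

It is also compatible. In Case 3, the set $C$ separates $B_0$ from $A$, and $B_1$ does not reach $A$ at all. In Case 2, a path from $B_0\cup B_1$ to $A$ that avoids $\widehat{X'}$ must contain a copy of a vertex of $\pi(Y)$. Copying the path from that vertex onwards into layer 1 gives a walk from $Y$ to $A$ that avoids $C$, which is impossible.

Thus $X'$ is a compatible solution that meets $\pi(D)$, contrary to our assumption. ∎

*Proof of Theorem 1.2.* Let $|T|\le k+1$. By Lemma 6.2, the search tree has depth at most $4k+1$. As $|D|\le\max\{k+1,4k\}$, each node has $O(k)$ children, and they are computed in polynomial time. Every returned set is a solution. By Lemma 6.3, a set is returned whenever a solution exists. Now apply Lemma 2.2. ∎

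## 7 Conclusion and Open Problems

We have shown that Subset-DFVS can be solved by iterative compression and branching on minimum separators alone. Lemma 3.2 relies on the walks being closed: from any vertex of such a walk, one can continue along it to any transversal. This fails for paths between terminals, so our argument does not reprove the general shadow covering theorem of [4] or its consequence for Directed Multiway Cut. Does that problem have an equally elementary algorithm? It would also be interesting to know whether the $2^{O(k(1+\log^*k))}$ bound for DFVS [13] extends to the subset version.
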